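\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Per}{Per}

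\begin{document}

\title{The Frobenius theorem for currents with Sobolev orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a field of $k$-planes of class $W^{1,p}$, $p>2$, is involutive if and only if it can be foliated by integral currents. In that case every normal current with bounded density tangent to it splits into integral currents without loss of mass. The exponent depends neither on the rank nor on the dimension, and no continuity or divergence bound is assumed.\\
The range is optimal: in every rank $k\ge2$ and every codimension there is a continuous involutive field of class $W^{1,2}$ to which no nonzero integral current is tangent.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study the Frobenius theorem for fields of $k$-planes in $\R^n$ whose first derivatives are only $p$-integrable. Leaves are understood as integral currents, and we determine for which $p$ involutivity still produces them:
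\begin{itemize}
\item it does for every $p>2$, however large $k$ and $n$ are;
\item it does not for $p=2$, even if the field is continuous.
\end{itemize}

The question belongs to a problem of F.~Morgan \cite{Brothers}, who asked when a normal current is a superposition of integral currents. Zworski \cite{Zworski} observed that failure of involutivity is an obstruction. Alberti and Massaccesi \cite[Theorem 4.3]{AM} showed that, for currents tangent to a $C^1$ distribution, it is the only local one. The passage to Sobolev regularity is tied to the commutativity of rough flows, as pointed out by Colombo and Tione \cite{CT}.

We follow \cite{Federer} for the theory of currents. In particular, integral currents have compact support.

\subsection*{Sobolev distributions and foliations of currents}

Throughout, $2\le k<n$ and $U\subset\R^n$ is open.

\begin{definition}
A \emph{$k$-distribution of class $W^{1,p}$} is a map $\tau\in W^{1,p}_{\loc}(U;\Lambda_k\R^n)$ whose values are unit simple $k$-vectors. We write $\D(y)$ for the plane of $\tau(y)$ and $\Pi(y)$ for the orthogonal projection onto it. We call $\tau$ \emph{involutive} if $[\Pi e_i,\Pi e_j]\in\D$ a.e., for all $i,j$.
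\end{definition}

\begin{definition}
A $k$-current $T$ with locally finite mass in $U$ is \emph{foliated by integral currents} if there are a $\sigma$-finite measure space $(I,\mu)$ and a measurable family $(T_a)_{a\in I}$ of integral currents in $U$ such that
\begin{equation}\label{eq:foliation}
T=\int_I T_a\di\mu(a)\qquad\text{and}\qquad \|T\|=\int_I\|T_a\|\di\mu(a)\, .
\end{equation}
\end{definition}

The second identity excludes cancellation. Pairing the first one with the orientation of $T$, one sees that $\mu$-a.e.\ $T_a$ has the same orientation as $T$, at $\|T_a\|$-a.e.\ point.

\begin{remark}
Both more and less demanding notions of leaf are unsuitable here. For $p\le k$, take $f\in W^{2,p}(\R^k)$ with gradient unbounded on every open set. The tangent planes to the vertical translates of its graph form an involutive distribution, to which no $C^1$ graph is tangent a.e.\ over an open set. On the other hand, Alberti's Lusin type theorem \cite{Alberti} yields $C^1$ surfaces tangent to non-involutive distributions on sets of positive area. It is the control on the boundary of the tangency set that detects involutivity, see \cite{AMS,AMM}.
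\end{remark}

\subsection*{Integrability of rough distributions}

The Frobenius theorem holds for Lipschitz distributions \cite{Simic,Rampazzo}, for log-Lipschitz ones \cite{Yao}, and for continuous ones admitting suitable smooth approximations \cite{LTW}. A Sobolev distribution can be discontinuous everywhere, so none of these results applies. Linear Pfaff systems in two variables with $L^p$ coefficients, $p>2$, were solved by Mardare \cite{Mardare}.

Commutativity of the DiPerna--Lions flows \cite{DL} of Sobolev vector fields is studied in \cite{CT} and by Bianchini and Talamini \cite{BT}, who give non-commuting examples for $p<2$. That theory requires a bound on the divergence. The commuting frame of a $W^{1,p}$ distribution has divergence only in $L^p$, and its trajectories may merge or branch on sets of positive measure.

Our main result is the following.

\begin{theorem}\label{th:main}
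Let $p>2$ and let $\tau$ be a $k$-distribution of class $W^{1,p}$ in $U$. The following are equivalent:
\begin{itemize}
\item[(i)] $\tau$ is involutive;
\item[(ii)] the current $\tau\leb^n$ is foliated by integral currents;
\item[(iii)] every locally normal current $\theta\tau\leb^n$ with $\theta\in L^\infty_{\loc}(U)$ is foliated by integral currents.
\end{itemize}
If they hold and $0<\alpha<1-1/p$, each leaf $T_a$ can be chosen to be, up to a rotation and a sign, the graph of a $C^{1,\alpha}$ map over a set of finite perimeter in $\R^k$.
\end{theorem}

Unlike the $C^1$ result of \cite{AM}, Theorem \ref{th:main} makes no claim about additivity of the boundary masses. It concerns absolutely continuous currents, as $\tau$ is defined only almost everywhere.

At the endpoint there may be no leaves at all.

\begin{theorem}\label{th:sharp}
For any $2\le k<n$ there is a continuous involutive $k$-distribution of class $W^{1,2}$ in $\R^n$ such that the only integral $k$-current tangent to $\D$ is zero.
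\end{theorem}

The threshold is independent of $k$ because the analysis takes place on triangles. Write $\D$ locally as a graph over $\R^k$. We show that the boundary of a triangle of size $r$ lifts to a \emph{closed} curve tangent to $\D$, except for a set of starting points of measure $O(r^p)$. A leaf is then assembled along the dyadic cubes of $\R^k$, discarding a cube whenever one of its triangles fails to close. On average, the discarded cubes have finite total perimeter.

Two ideas come from the theory of rough flows. One is the Lusin--Lipschitz estimate of Crippa and De Lellis \cite{CDL}. The other is the propagation of distance and volume control from small to large scales under an integral bound on the derivative, as in \cite{CN,KW} and, for Sobolev flows on nonsmooth spaces, in \cite{BDS}. We run such an argument on two dimensional discs, where it replaces the missing divergence bound.

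\subsection*{Plan of the paper}
Section \ref{sec:lifts} puts the distribution in graph form. Section \ref{sec:triangles} contains the estimate on triangles, and Section \ref{sec:leaves} the construction of the leaves. Theorems \ref{th:main} and \ref{th:sharp} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

\section{Graph coordinates and lifts of segments}\label{sec:lifts}

Set $m:=n-k$ and write $y=(x,z)\in\R^k\times\R^m$. Linear maps carry the operator norm, and $|E|$ is the Lebesgue measure of a set $E$. For $v:\R^n\to\R^{m\times k}$ with columns $v_i$, put
\[
F_{ij}(v):=\partial_{x_i}v_j-\partial_{x_j}v_i+(v_i\cdot\nabla_z)v_j-(v_j\cdot\nabla_z)v_i\, .
\]
Thus the bracket of the fields $(e_i,v_i)$ and $(e_j,v_j)$ is $(0,F_{ij}(v))$. We call $v$ \emph{flat} where $F(v)=0$.

Since $\D$ is not continuous, it need not be a graph over a fixed plane on any open set. We keep track of the region where it is by means of a Sobolev function $\eta$.

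\begin{lemma}\label{lem:model}
Let $\tau$ be involutive of class $W^{1,p}$, $1<p<\infty$. Then almost all of $U$ is covered by countably many sets $\{\eta=0\}$, each coming with orthonormal coordinates and Borel functions $v,\eta,g$ on $\R^n$ such that:
\begin{itemize}
\item[(a)] $v:\R^n\to\R^{m\times k}$ and $\eta:\R^n\to[0,1]$ are in $W^{1,p}_{\loc}$, and $|v|\le1$;
\item[(b)] $g:\R^n\to[0,\infty]$ is lower semicontinuous, $g\in L^p$, $|\nabla v|+|\nabla\eta|\le g$ a.e., and
\begin{equation}\label{eq:H}
|v(y)-v(y')|+|\eta(y)-\eta(y')|\le|y-y'|\big(g(y)+g(y')\big)\quad\text{for all }y\ne y'\, ;
\end{equation}
\item[(c)] for a.e.\ $y\in\{\eta<1\}$ we have $y\in U$, $\D(y)$ is the graph of $v(y)$, and $F(v)(y)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix orthonormal coordinates and a ball $B$ with $2B\Subset U$. The slope of a $k$-plane is the norm of the linear map of which it is the graph, or $\infty$ if there is none. Choose smooth functions $\mathsf v,\mathsf e$ on the Grassmannian as follows. On planes of slope at most $1/2$, $\mathsf v$ is that linear map, and $|\mathsf v|\le1$ everywhere. The function $\mathsf e$ takes values in $[0,1]$, equals $1$ for slope at most $1/4$, and vanishes for slope at least $1/2$.

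Take cutoffs $\chi\in C^\infty_c(U)$ and $\chi'\in C_c^\infty(2B)$ with values in $[0,1]$, equal to $1$ on $2B$ and on $B$ respectively. Set
\[
v:=\chi\,\mathsf v(\D)\, ,\qquad \eta:=1-\chi'\mathsf e(\D)\, ,\qquad g:=C(n)\,M(|\nabla v|+|\nabla\eta|)\, ,
\]
where $M$ is the Hardy--Littlewood maximal operator. Where $g<\infty$ the averages of $v$ and $\eta$ on small balls converge, and we redefine $v,\eta$ as their limits. Then \eqref{eq:H} is the usual pointwise inequality for Sobolev functions \cite{Hajlasz}.

If $X,Y$ are bounded Sobolev fields, locality of weak derivatives and the Leibniz rule give
\[
(\mathrm{Id}-\Pi)[X,Y]=\sum_{i,j}X^iY^j(\mathrm{Id}-\Pi)[\Pi e_i,\Pi e_j]=0\quad\text{a.e.\ on }\{X,Y\in\D\}\, .
\]
Hence $(0,F_{ij}(v))\in\D$ a.e.\ on $\{\eta<1\}$, which forces $F_{ij}(v)=0$ there. Finally, $\eta=0$ a.e.\ on the part of $B$ where the slope is at most $1/4$. So countably many balls and finitely many coordinate systems suffice.
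\end{proof}

Until the end of Section \ref{sec:leaves} we fix $2<p<\infty$ and one such triple $(v,\eta,g)$.

\begin{definition}
A \emph{lift} with increment $\xi\in\R^k$ is a Lipschitz curve $\gamma(s)=(x+s\xi,z(s))$, $s\in[0,1]$, with $z'=v(\gamma)\xi$ a.e. Its \emph{cost} is $|\xi|\int_0^1g(\gamma(s))\di s$, understood as $0$ if $\xi=0$. Two points are \emph{$\delta$-linked} if they are the endpoints of a lift of cost at most $\delta$.
\end{definition}

\begin{lemma}\label{lem:links}
Let $y_i=(x_i,z_i)$ be $\delta$-linked to $y_i'=(x_i+\xi,z_i')$, for $i=1,2$, where $\delta<\infty$. Then
\begin{gather}
e^{-2\delta}|y_1-y_2|\le|y_1'-y_2'|\le e^{2\delta}|y_1-y_2|\, ,\label{eq:bilip}\\
|z_1'-z_1-v(y_1)\xi|\le2|\xi|\big(\delta+|\xi|g(y_1)\big)\, .\label{eq:taylor}
\end{gather}
In particular, the endpoint of a lift of finite cost is determined by its starting point and its increment.
\end{lemma}

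\begin{proof}
By \eqref{eq:H} the two lifts satisfy $|\gamma_1'-\gamma_2'|\le|\xi|(g(\gamma_1)+g(\gamma_2))|\gamma_1-\gamma_2|$, so \eqref{eq:bilip} follows from Gronwall's lemma. For \eqref{eq:taylor}, integrate the bound $|v(\gamma_1(s))-v(y_1)|\le2|\xi|(g(\gamma_1(s))+g(y_1))$.
\end{proof}

\section{Most triangles lift to closed curves}\label{sec:triangles}

Given $\xi,\xi'\in\R^k$, we say that the triangle $(\xi,\xi')$ \emph{$\delta$-closes} at $y=(x,z)$ if there are points $y'$ over $x+\xi$ and $y''$ over $x+\xi'$ such that $y,y',y''$ are pairwise $\delta$-linked. Degenerate triangles are allowed. In this section constants depend only on $n$ and $p$.

\begin{proposition}\label{prop:triangles}
There are $\delta_0,C>0$ with the following property. If $|\xi|,|\xi'|\le r$ and $0<\delta\le\delta_0$, then there is a Borel set $N\subset\R^n$ with
\[
|N|\le C(r/\delta)^p\|g\|_{L^p}^p
\]
such that $(\xi,\xi')$ $\delta$-closes at every point of $\{\eta<1/4\}\setminus N$.
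\end{proposition}

We mollify at scale $\eps$ and grow approximate integral discs from each point. A disc stops growing only when it has collected a definite amount of $g^p$. Distinct discs stay apart until then, so few of them can stop.

Replacing $v,\eta,g$ with $v(2r\,\cdot)$, $\eta(2r\,\cdot)$, $2rg(2r\,\cdot)$, we may assume $r=1/2$. Then $Aw:=w_1\xi+w_2\xi'$ defines a linear map $A:\R^2\to\R^k$ with $|A|\le1$. Let $B_t\subset\R^2$ be the disc of radius $t$ centred at $0$, and let $\Delta\subset B_2$ be the triangle with vertices $0,e_1,e_2$. Since $p>2$, Morrey's inequality gives
\begin{equation}\label{eq:morrey}
\operatorname{osc}_{B_t}h\le C\|\nabla h\|_{L^p(B_t)}\qquad\text{for all }t\le2\, .
\end{equation}

\subsection{Approximate discs}

Let $\rho_\eps$ be a standard mollifier supported in the ball of radius $\eps$ of $\R^n$. Set
\[
v^\eps:=\rho_\eps*v\, ,\quad\eta^\eps:=\rho_\eps*\eta\, ,\quad G:=(\rho_\eps*g^2)^{1/2}\, ,\quad H(y):=\max_{|y'-y|\le\eps}G(y')\, .
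\]
Then $|\nabla v^\eps|+|\nabla\eta^\eps|\le G$ and $|\nabla\eta^\eps|\le C/\eps$. Averaging \eqref{eq:H} yields
\begin{gather}
|v^\eps(y)-v^\eps(y')|\le|y-y'|\big(G(y)+G(y')\big)\, ,\label{eq:Heps}\\
|v^\eps(y)-v(y')|+|\eta^\eps(y)-\eta(y')|\le(\eps+|y-y'|)\big(G(y)+g(y')\big)\, .\label{eq:Hmixed}
\end{gather}

\begin{lemma}\label{lem:curv}
On $\{\eta^\eps\le1/2\}$ we have $|F(v^\eps)|\le C\eps G^2$.
\end{lemma}

\begin{proof}
The quantity $F_{ij}(v^\eps)-\rho_\eps*F_{ij}(v)$, evaluated at $y$, is the difference of two terms of the form
\[
\int\rho_\eps(y-y')\big((v_i^\eps(y)-v_i(y'))\cdot\nabla_z\big)v_j(y')\di y'\, .
\]
Each is at most $C\eps G(y)^2$, by \eqref{eq:Hmixed}.

Next, $|F(v)|\le Cg\,\mathbf 1_{\{\eta=1\}}$ a.e. If $\eta^\eps(y)\le1/2$, $\eta(y')=1$ and $|y-y'|\le\eps$, then \eqref{eq:Hmixed} gives $1\le4\eps(G(y)+g(y'))$. Hence also $|\rho_\eps*F(v)|(y)\le C\eps G(y)^2$.
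\end{proof}

Fix $y=(x,z)$. For $u\in W^{1,p}(B_t;\R^m)$ write
\[
\hat u(w):=(x+Aw,u(w))\, ,\qquad E(u):=\nabla u-v^\eps(\hat u)A\, .
\]
We call $u$ a \emph{disc of radius $t\in(0,2]$ at $y$} if
\begin{equation}\label{eq:disc}
u(0)=z\, ,\qquad\|E(u)\|_{L^p(B_t)}\le\delta\eps\, ,\qquad\|G\circ\hat u\|_{L^p(B_t)}\le\delta\, .
\end{equation}
The constant map is a disc for small $t$. Discs are bounded in $W^{1,p}$, and \eqref{eq:disc} passes to weak limits because they are also uniform limits. Hence every $y$ carries a disc of maximal radius $t\le2$.

The next two lemmas hold if $\delta_0$ is small enough.

\begin{lemma}\label{lem:sep}
Let $u,u'$ be discs at $(x,z)$ and $(x,z')$, with $|z-z'|\ge5\eps$. Then $|u-u'|\ge2\eps$ on their common domain.
\end{lemma}

\begin{proof}
By \eqref{eq:Heps}, the function $h:=\log(\eps+|u-u'|)$ satisfies
\[
|\nabla h|\le\eps^{-1}\big(|E(u)|+|E(u')|\big)+G\circ\hat u+G\circ\hat u'\, .
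\]
By \eqref{eq:morrey} its oscillation is at most $C\delta\le\log2$, while $h(0)\ge\log(6\eps)$.
\end{proof}

\begin{lemma}\label{lem:grow}
Let $\eta^\eps(y)\le1/4$ and let $u$ be a disc of maximal radius $t$ at $y$. If $t<2$, then $\|H\circ\hat u\|_{L^p(B_t)}\ge\delta$.
\end{lemma}

\begin{proof}
Suppose that $\|H\circ\hat u\|_{L^p(B_t)}<\delta$, and write $E:=E(u)$. The two bounds on $\nabla\eta^\eps$ give
\[
|\nabla(\eta^\eps\circ\hat u)|\le C\big(G\circ\hat u+|E|/\eps\big)\, ,
\]
so $\eta^\eps\circ\hat u\le1/2$ by \eqref{eq:morrey}.

Let $E_1,E_2$ be the columns of $E$. The chain rule gives
\[
-\curl E=\sum_{i,j}\xi_i\xi_j'F_{ij}(v^\eps)(\hat u)+(E_1\cdot\nabla_z)v^\eps(\hat u)\,\xi'-(E_2\cdot\nabla_z)v^\eps(\hat u)\,\xi\, .
\]
By Lemma \ref{lem:curv} and H\"older's inequality, $\|\curl E\|_{L^{p/2}(B_t)}\le C\delta^2\eps$.

Let $E'$ be the convolution of $\mathbf 1_{B_t}\curl E$ with the kernel $w^\perp/(2\pi|w|^2)$. This kernel is in $L^{p/(p-1)}(B_4)$ because $p>2$. Young's inequality thus gives $\|E'\|_{L^p(B_t)}\le C\delta^2\eps$. As $E-E'$ is curl free in $B_t$, it equals $\nabla\psi$ for some $\psi$ with $\psi(0)=0$. By \eqref{eq:morrey}, $|\psi|\le C\delta\eps\le\eps$.

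Put $u':=u-\psi$. Then $G\circ\hat u'\le H\circ\hat u$, and \eqref{eq:Heps} gives
\[
|E(u')|\le|E'|+2|\psi|\,H\circ\hat u\, .
\]
Therefore $\|E(u')\|_{L^p(B_t)}\le C\delta^2\eps<\delta\eps$, and $u'$ satisfies both inequalities in \eqref{eq:disc} strictly. For $\lambda>1$ close to $1$, the map $u'(\cdot/\lambda)$ is then a disc of radius $\lambda t$ at $y$. This contradicts maximality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:triangles}}

Let $S_\eps$ be the closed set of points carrying a disc $u$ of radius $2$ with $\int_{\partial\Delta}G\circ\hat u\di\haus^1\le\delta$. Let $Z_\eps:=\{\eta^\eps\le1/4\}\setminus S_\eps$. We claim that
\begin{equation}\label{eq:Z}
|Z_\eps|\le C\delta^{-p}\|g\|_{L^p}^p\, .
\end{equation}

Fix $x$, and let $\{z_i\}$ be a maximal $5\eps$-separated subset of $\{z:(x,z)\in Z_\eps\}$. Let $u_i$ be a disc of maximal radius $t_i$ at $(x,z_i)$. With $\nu:=\leb^2\res B_2+\haus^1\res\partial\Delta$, we have
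\begin{equation}\label{eq:energy}
\int_{B_{t_i}}(H\circ\hat u_i)^p\di\nu\ge\delta^p/C\, .
\end{equation}
This follows from Lemma \ref{lem:grow} if $t_i<2$, and from the definition of $S_\eps$ if $t_i=2$.

Set $f(y):=\eps^{-n}\int_{B_{3\eps}(y)}g^p$, so that $H(y)^p\le Cf(y')$ whenever $|y-y'|\le\eps$. For a given $w$, the open $\eps$-balls around the points $u_i(w)$ with $t_i>|w|$ are disjoint, by Lemma \ref{lem:sep}. Hence
\[
\sum_{i:\,t_i>|w|}\eps^mH(\hat u_i(w))^p\le C\int_{\R^m}f(x+Aw,z)\di z\, .
\]
Integrating against $\nu$ and using \eqref{eq:energy}, we get
\[
|\{z:(x,z)\in Z_\eps\}|\le C\sum_i\eps^m\le C\delta^{-p}\iint f(x+Aw,z)\di z\di\nu(w)\, .
\]
Integration in $x$ proves \eqref{eq:Z}.

\medskip

Take $\eps_j\downarrow0$. Let $N$ be the union of $\liminf_jZ_{\eps_j}$ and the null set where $\eta^{\eps_j}\not\to\eta$. By Fatou's lemma it has the required measure.

Any $y\in\{\eta<1/4\}\setminus N$ lies in infinitely many $S_{\eps_j}$. A subsequence of the corresponding discs converges to some $u$, uniformly and weakly in $W^{1,p}(B_2)$. Lower semicontinuity of $g$ and Fatou's lemma give
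\[
\|g\circ\hat u\|_{L^p(B_2)}\le\delta\, ,\qquad\int_{\partial\Delta}g\circ\hat u\di\haus^1\le\delta\, .
\]
By \eqref{eq:Hmixed} we may pass to the limit in the equation, and obtain $\nabla u=v(\hat u)A$ a.e. In particular $u$ is $1$-Lipschitz.

It remains to restrict the equation to $\partial\Delta$. If $g(\hat u(w))<\infty$, then \eqref{eq:H} gives
\[
s^{-2/p}\|\nabla u-v(\hat u(w))A\|_{L^p(B_s(w))}\le Cs\big(g(\hat u(w))+s^{-2/p}\delta\big)\to0\quad\text{as }s\downarrow0\, .
\]
By Morrey's inequality $u$ is differentiable at $w$, with differential $v(\hat u(w))A$. This applies to $\haus^1$-a.e.\ $w\in\partial\Delta$. Hence $\hat u$ maps the three sides of $\Delta$ to lifts of cost at most $\delta$. \qed

\section{Construction of the leaves}\label{sec:leaves}

We now pass from triangles to $k$-dimensional leaves. Fix $0<\alpha<1-1/p$; constants may now depend on $\alpha$ too. For $K\subset\R^k\times\R^m$ write $K_z:=\{x:(x,z)\in K\}$.

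\begin{definition}\label{def:chart}
A \emph{chart} consists of orthonormal coordinates, a bounded Borel set $K$ and a Borel map $\Gamma(x,z)=(x,\Phi(x,z))$ on $K$, with $\Gamma(K)\Subset U$, such that:
\begin{itemize}
\item[(a)] $\frac12|z-z'|\le|\Phi(x,z)-\Phi(x,z')|\le2|z-z'|$ whenever $(x,z),(x,z')\in K$;
\item[(b)] $\int\Per(K_z)\di z<\infty$;
\item[(c)] $\Phi(\cdot,z)$ is the restriction to $K_z$ of a map $u_z$, bounded in $C^{1,\alpha}(\R^k;\R^m)$ uniformly in $z$, and the graph of $\nabla u_z(x)$ is $\D(\Gamma(x,z))$ for a.e.\ $(x,z)\in K$.
\end{itemize}
\end{definition}

By (a) and Fubini's theorem, $\Gamma$ is injective and
\begin{equation}\label{eq:compression}
2^{-m}\leb^n\res\Gamma(K)\le\Gamma_\#(\leb^n\res K)\le2^m\leb^n\res\Gamma(K)\, .
\end{equation}

\begin{proposition}\label{prop:charts}
If $\tau$ is involutive, then almost all of $U$ is covered by the images of countably many charts.
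\end{proposition}

\begin{proof}
By Lemma \ref{lem:model} and exhaustion, it suffices to show that any compact set $W\subset U\cap\{\eta=0\}$ of positive measure meets the image of some chart in a set of positive measure.

\medskip
\noindent\emph{Step 1: good and bad cubes.}
Let $r>0$ be small. Put $r_j:=2^{-j}r$ and $\delta_j:=2^{-\alpha j}\delta$, with $\delta=\delta(n,p,\alpha)$ small. Let $\Xi_j$ be the finite set $\frac{r_j}4\Z^k\cap[-2r_j,2r_j]^k$.

Let $N_j$ be the union of $\{g>\delta_j/r_j\}$ and the sets given by Proposition \ref{prop:triangles}, with cost $\delta_j$, for all $\xi,\xi'\in\Xi_j$. Then
\begin{equation}\label{eq:Nj}
|N_j|\le C(r_j/\delta_j)^p\|g\|_{L^p}^p\, .
\end{equation}

Consider the half-open dyadic subcubes of $Q_0:=[-r/2,r/2)^k$. A cube $Q$ of generation $j$ has side $r_j$, and we denote its centre by $c_Q$. Two cubes of the same generation are \emph{neighbours} if their closures meet.

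Fix $y=(x,z)\in W$. We attach to certain cubes, called \emph{reached}, a point $y_Q=(x+c_Q,z_Q)$. We start with $y_{Q_0}:=y$. A reached cube $Q$ of generation $j$ is \emph{bad} if $y_Q\in N_j$, and \emph{good} otherwise. Each child $Q'$ of a good cube $Q$ is reached, and $y_{Q'}$ is the point over $x+c_{Q'}$ which is $\delta_j$-linked to $y_Q$.

To see that this point exists, let $Q$ be good of generation $j$. Its ancestor of generation $i\le j$ is good, so $g\le\delta_i/r_i$ at the attached point. Consecutive points are at distance at most $Cr_i$. Since $\eta(y)=0$, \eqref{eq:H} gives $\eta(y_Q)\le C\sum_i\delta_i<1/4$. Therefore
\begin{equation}\label{eq:closing}
\text{every triangle $(\xi,\xi')$ with $\xi,\xi'\in\Xi_j$ $\delta_j$-closes at $y_Q$.}
\end{equation}
In particular $y_{Q'}$ exists. It is unique by Lemma \ref{lem:links}.

\medskip
\noindent\emph{Step 2: neighbours are linked.}
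We claim that, if $Q,Q'$ are reached neighbours of generation $j$, then $y_Q$ and $y_{Q'}$ are $2\delta_j$-linked.

This is trivial for $j=0$. For $j\ge1$ the parents $P,P'$ are good neighbours, possibly equal, and $y_P,y_{P'}$ are linked by induction. Apply \eqref{eq:closing} at $y_P$ to the triangle with vertices over $c_P,c_{P'},c_{Q'}$. By uniqueness of lifts its second vertex is $y_{P'}$, and then its third vertex is $y_{Q'}$. So $y_P$ is linked to $y_{Q'}$.

Now apply \eqref{eq:closing} at $y_P$ to the triangle over $c_P,c_Q,c_{Q'}$. By uniqueness its vertices are $y_P,y_Q,y_{Q'}$. As $\delta_{j-1}\le2\delta_j$, the claim follows.

\medskip
\noindent\emph{Step 3: the leaf issued from $y$.}
Let $\Omega_y$ be $Q_0$ with all bad cubes removed. Every dyadic cube meeting $\Omega_y$ is good. For $w\in\Omega_y$, the points $y_Q$ converge as $Q$ shrinks to $w$. We denote the limit by $Y(y,w)=(x+w,\Phi_y(w))$.

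For a good cube set $L_Q(w):=z_Q+v(y_Q)(w-c_Q)$. Let $Q$ be good of generation $j$, and let $Q'$ be a good child or a good neighbour of $Q$. By \eqref{eq:H}, \eqref{eq:taylor} and Step 2,
\[
|v(y_Q)-v(y_{Q'})|\le C\delta_j\, ,\qquad|L_Q-L_{Q'}|\le Cr_j\delta_j\quad\text{on }Q\cup Q'\, .
\]
Summing over generations, we find that $v(y_Q)$ has a limit $V(w)$ as $Q$ shrinks to $w$, and that
\[
|V(w)-v(y_Q)|\le C\delta_j\, ,\qquad|\Phi_y(w)-L_Q(w)|\le Cr_j\delta_j\qquad\text{for }w\in\Omega_y\cap Q\, .
\]
Two points $w,w'\in\Omega_y$ with $r_{j+1}<|w-w'|_\infty\le r_j$ lie in good neighbours of generation $j$. It follows that
\begin{align*}
|V(w)-V(w')|&\le Cr^{-\alpha}|w-w'|^\alpha\, ,\\
|\Phi_y(w')-\Phi_y(w)-V(w)(w'-w)|&\le Cr^{-\alpha}|w-w'|^{1+\alpha}\, .
\end{align*}
By Whitney's extension theorem \cite[Chapter VI]{Stein}, $\Phi_y$ extends to a $C^{1,\alpha}$ map whose gradient on $\Omega_y$ is $V$. Its norm is bounded independently of $y\in W$.

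Finally, let $Y=Y(y,w)$ and let $Q\ni w$ have generation $j$. Then
\[
|v(Y)-v(y_Q)|+|\eta(Y)-\eta(y_Q)|\le C\big(r_jg(Y)+\delta_j\big)\, .
\]
Consequently
\begin{equation}\label{eq:tangent}
V(w)=v(Y)\quad\text{and}\quad\eta(Y)\le1/4\qquad\text{whenever }g(Y)<\infty\, .
\end{equation}

\medskip
\noindent\emph{Step 4: the perimeter of the holes.}
Take $\delta$ so small that $\exp(2\sum_j\delta_j)\le2$. By induction and \eqref{eq:bilip}, the set of $y\in W$ for which a given cube $Q$ is reached is Borel, and $y\mapsto y_Q$ is $2$-bi-Lipschitz on it. So a cube of generation $j$ is bad for a set of points $y$ of measure at most $2^n|N_j|$. There are $2^{jk}$ such cubes. By \eqref{eq:Nj},
\begin{equation}\label{eq:holes}
\int_W\sum_{Q\text{ bad}}\Per(Q)\di y\le Cr^{k-1+p}\|g\|_{L^p}^p\sum_j2^{j(1-p(1-\alpha))}\le Cr^{k-1+p}\|g\|_{L^p}^p\, ,
\end{equation}
where we used $p(1-\alpha)>1$. In particular
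\[
\int_W\Per(\Omega_y)\di y<\infty\, ,\qquad\int_W|Q_0\setminus\Omega_y|\di y\le Cr^{k+p}\|g\|^p_{L^p}\, .
\]

\medskip
\noindent\emph{Step 5: conclusion.}
For fixed $w$, the map $Y(\cdot,w)$ is $2$-bi-Lipschitz on its domain. It takes values in the $Cr$-neighbourhood $W_r$ of $W$, and $W_r\Subset U$ for small $r$. Given $x\in\R^k$, define
\[
K:=\{(x+w,z):\ (x,z)\in W,\ w\in\Omega_{(x,z)}\}\, ,\qquad\Gamma(x+w,z):=Y((x,z),w)\, .
\]
Property (a) of Definition \ref{def:chart} holds, and (b) holds for a.e.\ $x$ by Step 4. By \eqref{eq:compression}, preimages of null sets under $\Gamma$ are null. Hence (c) follows from Step 3, \eqref{eq:tangent} and Lemma \ref{lem:model}(c). We thus have a chart for a.e.\ $x$.

The set of pairs $(y,w)$ with $y\in W$, $w\in\Omega_y$ and $Y(y,w)\in W$ has measure at least
\[
r^k\big(|W|-Cr^p\|g\|_{L^p}^p-2^n|W_r\setminus W|\big)\, ,
\]
which is positive for small $r$. By Fubini's theorem and \eqref{eq:compression}, one of our charts satisfies $|\Gamma(K)\cap W|>0$.
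\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof1}

We may assume $p<\infty$. The charts give leaves through almost every point, but they overlap and do not carry the right density. Both defects are corrected by cutting the leaves along level sets of functions of bounded variation.

\begin{lemma}\label{lem:BV}
Let $\theta\in L^\infty_{\loc}(U)$ be Borel, with $\theta\tau\leb^n$ locally normal, and let $(K,\Gamma)$ be a chart. Then for a.e.\ $z$ the function $\theta(\Gamma(\cdot,z))$, extended by zero outside $K_z$, belongs to $BV(\R^k)$.
\end{lemma}

\begin{proof}
After multiplying by a cutoff we may assume that $\theta$ has compact support in $U$. For each increasing multi-index $J$ of length $k-1$, define a Sobolev vector field $b_J$ by $b_J\cdot\zeta=\langle\zeta\wedge\di y^J,\tau\rangle$. Then $\sum_J|b_J\cdot\zeta|^2=|\Pi\zeta|^2$. Normality says that each $\dive(\theta b_J)$ is a finite measure.

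Let $\theta^\eps:=\rho_\eps*\theta$. As in \cite{DL}, the commutator
\[
b_J\cdot\nabla\theta^\eps(y)-\rho_\eps*\dive(\theta b_J)(y)=\int\theta(y')\big(b_J(y)-b_J(y')\big)\cdot\nabla\rho_\eps(y-y')\di y'
\]
is bounded in $L^1$ as $\eps\downarrow0$, because $\theta$ is bounded and $b_J\in W^{1,1}_{\loc}$. Hence $\Pi\nabla\theta^\eps$ is bounded in $L^1$.

The functions $h^\eps_z:=\mathbf 1_{K_z}\theta^\eps(\cdot,u_z(\cdot))$ satisfy, for a.e.\ $z$,
\[
|Dh^\eps_z|(\R^k)\le\|\theta\|_{L^\infty}\Per(K_z)+C\int_{K_z}|\Pi\nabla\theta^\eps|(\Gamma(x,z))\di x\, ,
\]
with $C$ depending on the chart. By \eqref{eq:compression}, the integral in $z$ of the right hand side is bounded uniformly in $\eps$. Along a subsequence, $h_z^\eps$ converges in $L^1$ to the function in the statement for a.e.\ $z$. Fatou's lemma and lower semicontinuity of the variation conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
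\emph{(i) implies (iii).}
Let $(K^l,\Gamma^l)$ be the charts of Proposition \ref{prop:charts}, with images $W_l$. Let $S^l_z$ be the current of integration over the graph of $u^l_z$ above $K^l_z$. For a.e.\ $z$ it is integral and tangent to $\D$, and $\M(\partial S^l_z)\le C_l\Per(K^l_z)$. By \eqref{eq:compression} and injectivity of $\Gamma^l$,
\[
\int S_z^l\di z=f_l\,\tau\leb^n\, ,\qquad\int\|S^l_z\|\di z=|f_l|\leb^n\, ,
\]
where $f_l$ vanishes outside $W_l$ and $C_l^{-1}\le|f_l|\le C_l$ on $W_l$. This current is normal by Definition \ref{def:chart}(b), so Lemma \ref{lem:BV} applies to every $f_l$.

Let $T=\theta\tau\leb^n$ be as in (iii). On $W_l$ define
\[
\varphi_l:=\frac{\theta}{f_l}\prod_{i<l}(1-\mathbf 1_{W_i})\, .
\]
Here $1/f_l$ is a Lipschitz function of $f_l$, and $\mathbf 1_{W_i}$ is a Lipschitz function of $f_i$. So $\varphi_l(\Gamma^l(\cdot,z))$, extended by zero, is a finite product of bounded $BV$ functions for a.e.\ $z$. By the coarea formula,
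\[
T_{l,z,t}:=\operatorname{sign}(t)\,S^l_z\res\{\varphi_l/t>1\}
\]
is, for a.e.\ $(z,t)\in\R^m\times\R$, the signed graph of $u_z^l$ over a set of finite perimeter.

Integrating in $t$ and then in $z$, with $W_l':=W_l\setminus\bigcup_{i<l}W_i$, we obtain
\[
\iint T_{l,z,t}\di t\di z=T\res W_l'\, ,\qquad\iint\|T_{l,z,t}\|\di t\di z=\|T\|\res W_l'\, .
\]
Summation over $l$ gives \eqref{eq:foliation}, and also the last assertion of the theorem.

\medskip
\emph{(iii) implies (ii).}
The current $\tau\leb^n$ is locally normal, since $\tau\in W^{1,1}_{\loc}$.

\medskip
\emph{(ii) implies (i).}
As in \cite{AM,AMS}, we use that an integral current and its boundary are mutually singular. Fix $l$ and let $\omega:=\langle(\mathrm{Id}-\Pi)e_l,\cdot\,\rangle$. This is a Sobolev $1$-form which vanishes on $\D$ and satisfies $|\omega|\le1$.

Since $\int\|T_a\|\di\mu=\leb^n$, a fast enough sequence of mollifications $\omega_j$ satisfies $\omega_j\to\omega$ and $\di\omega_j\to\di\omega$ in $L^1(\|T_a\|)$, for $\mu$-a.e.\ $a$. For any test form $\phi$ of degree $k-2$,
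\[
\partial T_a(\omega_j\wedge\phi)=T_a(\di\omega_j\wedge\phi)-T_a(\omega_j\wedge\di\phi)\, .
\]
The last term tends to zero, because $T_a$ is oriented by $\tau$. Therefore
\[
|T_a(\di\omega\wedge\phi)|\le C\int|\phi|\di\|\partial T_a\|\, .
\]
The measure $\|\partial T_a\|$ is concentrated on an $\haus^k$-null set, so $T_a\res\di\omega=0$. This means that $\di\omega$ vanishes on $\D\times\D$ at $\|T_a\|$-a.e.\ point, and hence $\leb^n$-a.e. Since $\di\omega(\Pi e_i,\Pi e_j)=-\omega([\Pi e_i,\Pi e_j])$ and $l$ is arbitrary, $\tau$ is involutive.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:proof2}

Points of the plane have zero $2$-capacity. This allows us to pinch a whole layer of leaves together at arbitrarily small cost in $W^{1,2}$, and to hide a screw dislocation in the pinch. Each dislocation forces tangent currents to have boundary, and we insert dislocations densely.

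We work with maps $v:\R^2\times\R\to\R^2$, viewed as $1$-forms in $x$ depending on $z$. We use the norm $\|v\|:=\|v\|_{L^\infty}+\|v\|_{W^{1,2}}$. Let $\mathcal V$ be the class of continuous, compactly supported $v\in W^{1,2}$ which are smooth and flat on $O\times\R$, for some open set $O\subset\R^2$ of full measure.

A circle in $O$ is \emph{$L$-open} for $v$ if no solution of $\di z=v$ over it, starting at a height $|z|\le L$, returns to its starting point after a nonzero number of turns.

\begin{lemma}\label{lem:dislocation}
Let $0<\delta<1/2$ and $L>0$. There are $w\in\mathcal V$, supported in $B_1\times\R$ and of arbitrarily small norm, for which all circles $\{|x|=t\}$ with $\delta<t<1-\delta$ are $L$-open.
\end{lemma}

\begin{proof}
Let $q_-:=(\delta/2,0)$ and $q_+:=(1-\delta/2,0)$. Take a smooth function $s:\R^2\to[0,1]$ which equals $1$ outside $B_{\delta/4}(q_\pm)$, and whose zero set consists of two small closed discs centred at $q_\pm$. A logarithmic cutoff makes $\|\nabla s\|_{L^2}$ as small as we wish. Put $\sigma:=s^2$.

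Next let $\omega:=f(x_1)h(x_2)\di x_2$, where $f,h\ge0$ are smooth, $f=1$ on $[\delta/2,1-\delta/2]$ and $h(0)>0$. We choose the support of $\omega$ so close to the segment $[q_-,q_+]$ that it lies in $B_1\cap\{x_1>0\}$ and that $\di\omega=0$ on $\{\sigma>0\}$. Multiplying $h$ by a small constant, we make $\|\omega\|_{L^2}$ small.

Fix $a\in C_c^\infty(-4,4)$ with $a(\zeta)=\zeta$ on $[-3,3]$. Fix also $b\in C^\infty_c(-3,3)$ with $b\ge0$, and $b>0$ on $[-2,2]$. Define
\[
w_0(x,z):=a(z/\sigma)\di\sigma+\sigma\,b(z/\sigma)\,\omega\quad\text{if }\sigma(x)>0\, ,\qquad w_0(x,z):=0\quad\text{otherwise}\, .
\]
This form is continuous. It is smooth on $\{z\ne0\}$, and also over the complement of the two circles bounding $\{\sigma=0\}$.

It is flat over $\{\sigma>0\}$. Indeed, where $|z|<3\sigma$ the substitution $z=\sigma\zeta$ turns $\di z=w_0$ into $\di\zeta=b(\zeta)\omega$, and $\omega$ is closed. Where $z/\sigma\notin\operatorname{supp}b$, the form $w_0$ is a function of $(\sigma,z)$ times $\di\sigma$.

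Since $|\nabla\sigma|^2/\sigma=4|\nabla s|^2$, the gradient $\nabla_xw_0$ is bounded. As $w_0$ vanishes for $|z|\ge4\sigma$, we also have
\[
\int|\partial_zw_0|^2\le C\int_{\{\sigma>0\}}\sigma\Big(\frac{|\nabla\sigma|^2}{\sigma^2}+|\omega|^2\Big)\di x\le C\big(\|\nabla s\|^2_{L^2}+\|\omega\|_{L^2}^2\big)\, .
\]
So $w_0\in\mathcal V$, with $\|\partial_zw_0\|_{L^2}$ as small as we wish.

Let $w_1$ be the pullback of $w_0$ under $(x,z)\mapsto(-x,z-4)$. For a large integer $\ell$ set $\lambda:=L/\ell$ and
\[
w(x,z):=\lambda\sum_{|i|\le\ell}(w_0+w_1)(x,z/\lambda-8i)\, .
\]
The pieces have disjoint supports, so $w\in\mathcal V$. We have $\|\partial_zw\|^2_{L^2}\le6L\|\partial_zw_0\|_{L^2}^2$, and the other parts of $\|w\|$ tend to zero as $\ell\to\infty$.

Over the circles in the statement $\sigma=1$. Along a solution running counterclockwise, $z$ is nondecreasing because $b,f,h\ge0$. If it starts with $|z|\le L$, then $z/\lambda$ is within distance $2$ of $8i$ or $8i+4$ for some $|i|\le\ell$. So $z$ cannot stay constant during a full turn, and the solution never closes.
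\end{proof}

To a continuous $v$ we associate the $2$-plane field in $\R^2\times\R^m$ defined by
\begin{equation}\label{eq:forms}
\di z_1-v(x,z_1)=0\, ,\qquad\di z_2=\dots=\di z_m=0\, .
\end{equation}
Let $\mathcal T_j(v)$ be the set of integral $2$-currents $T$ tangent to it, supported in the closed ball of radius $j$, with $\M(T)+\M(\partial T)\le j$. Let $\mathcal U_j$ be the set of those $v$ such that
\[
|T(\varphi\di x_1\wedge\di x_2)|<1/j\qquad\text{for all }T\in\mathcal T_j(v)\text{ and all $1$-Lipschitz $\varphi$ with }|\varphi|\le1\, .
\]

\begin{lemma}\label{lem:dense}
The set $\mathcal U_j$ is open for uniform convergence, and $\mathcal U_j\cap\mathcal V$ is dense in $(\mathcal V,\|\cdot\|)$.
\end{lemma}

\begin{proof}
Tangency means that the contraction of $T$ with each form in \eqref{eq:forms} vanishes. This is preserved when the forms converge uniformly and the currents converge weakly with bounded mass. So the complement of $\mathcal U_j$ is closed, by the Federer--Fleming and Arzel\`a--Ascoli compactness theorems.

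Let $v\in\mathcal V$ and let $\delta>0$ be small. Choose finitely many disjoint closed discs in $O\cap B_j$, of radius at most $\delta$, covering $B_j\subset\R^2$ up to measure $\delta$. Over each of them the classical Frobenius theorem provides a smooth family $\Psi(x,\cdot)$ of diffeomorphisms of $\R$, equal to the identity near infinity, with $\di_x\Psi=v(x,\Psi)$. Transplant to the disc a form $w$ from Lemma \ref{lem:dislocation}, with $L$ large, and define there
\[
\tilde v(x,\Psi(x,\zeta)):=v(x,\Psi(x,\zeta))+\partial_\zeta\Psi(x,\zeta)\,w(x,\zeta)\, .
\]
Set $\tilde v:=v$ outside the discs. The map $(x,\zeta)\mapsto(x,\Psi(x,\zeta))$ carries the plane field of $w$ to that of $\tilde v$. Hence $\tilde v\in\mathcal V$, and $\|\tilde v-v\|$ is as small as we wish. Moreover, the discs contain annuli made of concentric $j$-open circles, which cover $B_j$ up to measure $C_j\delta$.

We show that $\tilde v\in\mathcal U_j$ if $\delta$ is small. Let $T\in\mathcal T_j(\tilde v)$. For a.e.\ radius $t$, the slice $T_{i,t}$ of $T$ over the circle of radius $t$ in the $i$-th annulus is an integral $1$-current tangent to \eqref{eq:forms}.

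Suppose $\partial T_{i,t}=0$. Then $T_{i,t}$ is a sum, without cancellation, of closed Lipschitz curves \cite[4.2.25]{Federer}. By uniqueness for smooth ODEs, each curve has the form $c\circ\vartheta$, where $\vartheta$ is its lifted polar angle and $c$ is a solution over the circle, parametrized by the angle. The circle is $j$-open, so $\vartheta$ returns to its initial value. The curve thus defines the zero current, and $T_{i,t}=0$.

Every nonzero slice therefore has boundary mass at least $1$, and slicing $\partial T$ gives
\[
\sum_i|\{t:T_{i,t}\ne0\}|\le\M(\partial T)\le j\, .
\]
The planes \eqref{eq:forms} are graphs over $\R^2$. By the coarea formula, $\|T\|$ is then concentrated over the set $\Sigma$ formed by these circles and by the part of $\overline B_j$ outside the annuli. We have $|\Sigma|\le C_j\delta$.

The projection of $T\res\varphi$ to $\R^2$ is a $BV$ function with variation at most $j$, which vanishes outside $\Sigma$. The Sobolev and Cauchy--Schwarz inequalities give
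\[
|T(\varphi\di x_1\wedge\di x_2)|\le Cj|\Sigma|^{1/2}<1/j
\]
for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
The closure of $\mathcal V$ for $\|\cdot\|$ is a complete metric space. Its elements are continuous, of class $W^{1,2}$, and flat a.e. By Lemma \ref{lem:dense} and Baire's theorem it contains some $v\in\bigcap_j\mathcal U_j$. Every integral $2$-current $T$ tangent to \eqref{eq:forms} then satisfies $T(\varphi\di x_1\wedge\di x_2)=0$ for all test functions $\varphi$. Since the planes are graphs over $\R^2$, this gives $T=0$.

In $\R^n=(\R^2\times\R^m)\times\R^{k-2}$, let $\D$ be the sum of the plane field \eqref{eq:forms} and the last factor. It is continuous and of class $W^{1,2}$. It is involutive, being spanned by commuting Sobolev fields.

Let $T$ be an integral $k$-current tangent to $\D$. Almost all its slices by the projection onto $\R^{k-2}$ are integral $2$-currents tangent to \eqref{eq:forms}, so they vanish. That projection has Jacobian $1$ on $\D$, and the coarea formula gives $T=0$.
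\end{proof}

\end{document}
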